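\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the density patch theorem]{A short proof of the density patch theorem for the 2-D inhomogeneous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hao, Shao, Wei and Zhang on the inhomogeneous Navier--Stokes equations in $\R^2$. A bounded density and an $H^1$ velocity generate a global strong solution. For a class of densities containing patches and vacuum bubbles, every weak solution equals this one, and the $C^{1,\alpha}$ regularity of the interface persists. The proof rests on one observation: along any finite energy solution, the norms $\|\sqrt{\rho(t)}f\|_{L^2}+\|\na f\|_{L^2}$ at different times are equivalent. Uniqueness then follows from the relative energy inequality and the linear Gr\"onwall lemma.
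\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following Cauchy problem in $\R^+\times\R^2$, for a density $\rho$, a velocity $u$ and a pressure $P$:
\begin{equation}\label{INS}
\left\{
\begin{array}{l}
\pa_t\rho+u\cdot\na\rho=0,\\
\rho(\pa_tu+u\cdot\na u)-\Delta u+\na P=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}
\right.
\end{equation}
Global weak solutions allowing vacuum go back to Simon \cite{Si} and Lions \cite{PL}. When the density is bounded below, the problem is globally well posed. See Danchin \cite{Da} for continuous densities, Paicu, Zhang and Zhang \cite{PZZ} for bounded ones, and \cite{HSWZ2,Sk} for velocities in $L^2$.

\subsection{The density patch problem}

Lions \cite[p.~34]{PL} asked whether a weak solution starting from $\rho_0=\mathbf 1_D$ keeps the boundary of the patch regular. Liao and Zhang \cite{LZ} treated the analogous question for two positive densities. Danchin and Mucha \cite{DM} allowed vacuum, on the torus and in bounded domains. In the plane, Prange and Tan \cite{PT} treated vacuum bubbles, and also patches under extra conditions on the data and on the solution.

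Hao, Shao, Wei and Zhang \cite{HSWZ} removed these conditions. Their uniqueness proof combines an $\dot H^{-1}$ bound for the difference of the densities, duality with a backward Stokes-type system, two trilinear estimates with logarithmic loss, and Osgood's lemma.

Away from vacuum there is a more direct route, the relative energy method of Crin-Barat, \v Skondri\'c and Violini \cite{CSV}; see also \cite{HSWZ2,Sk}. \v Skondri\'c and Violini \cite{SV} and Violini \cite{Vi} adapted it to Lipschitz patches, with velocities rougher than those considered here. Their uniqueness theorems compare two solutions that both satisfy higher order energy estimates. These estimates confine the patch to an $O(\sqrt t)$ neighbourhood of $D$. Such confinement is not available a priori for a weak solution. We show that it is not needed.

\subsection{Main results}

Throughout the paper the data satisfy
\begin{equation}\label{data}
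0\le\rho_0\le C_0,\qquad \rho_0\not\equiv0,\qquad u_0\in H^1(\R^2),\qquad \dive u_0=0,
\end{equation}
and $E_0:=\|\sqrt{\rho_0}u_0\|_{L^2}$. A \emph{weak solution} is a pair
\[
0\le\rho\in L^\infty(\R^+\times\R^2)\cap C([0,\infty);L^1_\loc),\qquad u\in L^2_\loc([0,\infty);H^1_\loc),
\]
such that $\rho(0)=\rho_0$, $\dive u=0$ and $\pa_t\rho+\dive(\rho u)=0$ in distributions,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\big(\rho u\cdot(\pa_t\phi+u\cdot\na\phi)-\na u:\na\phi\big)\,dx\,dt=-\int\rho_0u_0\cdot\phi(0)\,dx
\end{equation}
for all divergence free $\phi\in C_c^\infty([0,\infty)\times\R^2)$, and
\begin{equation}\label{energy}
\frac12\|\sqrt\rho u(t)\|_{L^2}^2+\int_0^t\|\na u\|_{L^2}^2\,ds\le\frac12E_0^2\qquad\text{for a.e. }t>0.
\end{equation}
The solutions constructed in \cite{PL} have these properties. We write $\dot u=\pa_tu+u\cdot\na u$.

The four statements below are the results of \cite{HSWZ}. Our contribution is their proof.

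\begin{thm}\label{T1}
Assume \eqref{data}. There is a weak solution with $0\le\rho\le C_0$ that satisfies \eqref{energy} for all $t>0$, solves the momentum equation almost everywhere with some pressure $P$, and has the following regularity:
\begin{itemize}
\item $\sqrt\rho u,\ \na u\in L^\infty(\R^+;L^2)$;
\item $\sqrt\rho\dot u,\ \na^2u,\ \na P,\ \sqrt t\,\na\dot u\in L^2(\R^+;L^2)$;
\item $\na u\in L^1(0,T;L^\infty)$ and $\rho\in C([0,T];L^p(B_R))$ for all finite $T,R>0$ and $p\ge1$.
\end{itemize}
\end{thm}

We call it the \emph{strong solution}. The other results require one of two hypotheses:
\begin{itemize}
\item[(H1)] $\int(1+|x|^2)\rho_0\,dx<\infty$, as is the case if $\rho_0$ is compactly supported;
\item[(H2)] $\int_{B(x,R_0)}\rho_0\,dy\ge c_0$ for some $R_0,c_0>0$ and every $x\in\R^2$.
\end{itemize}

\begin{thm}\label{T2}
Assume \eqref{data} and either {\rm(H1)} or {\rm(H2)}. Then the strong solution satisfies $\sqrt t\,\na^2u\in L^2(0,T;L^m)$ for all finite $T>0$ and $m\ge2$.
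\end{thm}

\begin{cor}\label{C1}
Assume \eqref{data} with $\rho_0=\eta_1\mathbf 1_D+\eta_2\mathbf 1_{D^c}$, where $\eta_1,\eta_2\ge0$ and $D$ is a bounded open set of class $C^{1,\alpha}$, $0<\alpha<1$. Then the strong solution has density $\eta_1\mathbf 1_{D(t)}+\eta_2\mathbf 1_{D(t)^c}$, where $D(t)$ is the image of $D$ under the flow of $u$. The set $D(t)$ is of class $C^{1,\alpha}$ for every $t\ge0$.
\end{cor}

\begin{thm}\label{T3}
Assume \eqref{data} and either {\rm(H1)} or {\rm(H2)}. Then the strong solution is the only weak solution. In particular, Corollary \ref{C1} applies to Lions's weak solutions.
\end{thm}

\subsection{Sketch of the proof}

We work in a single space, which does not depend on time or on the solution:
\[
V=\big\{f\in H^1_\loc(\R^2):\ \|f\|_V^2:=\|\sqrt{\rho_0}f\|_{L^2}^2+\|\na f\|_{L^2}^2<\infty\big\}.
\]
The key point (Lemma \ref{Lkey}) is that every weak solution satisfies
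\begin{equation}\label{keyintro}
\big|\|\sqrt{\rho(t)}f\|_{L^2}-\|\sqrt{\rho_0}f\|_{L^2}\big|\le C\sqrt t\,\|\na f\|_{L^2}\qquad(f\in V).
\end{equation}
This needs neither (H1) nor (H2). It follows by mollifying $f$ at scale $\sqrt t$ in an inequality for smooth weights from \cite[Lemma 2.1]{HSWZ}. Estimates with the same scaling were obtained in \cite{SV,Vi} for patches, using the confinement mentioned above.

Let $(\bar\rho,\bar u)$ be the strong solution, $(\rho,u)$ a weak one, and $w=u-\bar u$. The difficult term in the relative energy inequality is $\int(\rho-\bar\rho)\dot{\bar u}\cdot w\,dx$. As in \cite{Vi}, which builds on \cite{CSV,HSWZ2}, we express it by Duhamel's formula along the flow of $\bar u$. By \eqref{keyintro}, composition with this flow is bounded on $V$. H\"older's inequality then gives
\[
\Big|\int(\rho-\bar\rho)(t)\,f\cdot g\,dx\Big|\le C\|f\|_V\|g\|_V\int_0^t\|w\|_V\,ds.
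\]
There is no logarithmic loss, so Gr\"onwall's lemma applies on any time interval. No dual problem is solved, and the support of $\rho$ plays no role.

For existence we keep the energy estimates of \cite{LSZ,HSWZ}, and include their proof. The local bounds needed for compactness come from \eqref{keyintro}, in place of the pointwise bound on $u$ in \cite{HSWZ}. The pointwise bound on $\na u$, proved there by treating three elliptic operators separately, comes from one parametrix for $\Delta^2$.

Apart from textbook facts, we quote two results, both stated in Section \ref{S31}: global existence for smooth data without vacuum, and the div--curl estimate.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $B_R=B(0,R)$, and $f_B$ for the mean of $f$ on a ball $B$. The subscript $\sigma$ denotes divergence free vector fields. We set $(\na u)_{ij}=\pa_ju^i$, $(\dive S)_i=\sum_j\pa_jS_{ij}$ and $D_t=\pa_t+u\cdot\na$. We fix $0\le j\in C_c^\infty(B_1)$ with integral $1$ and put $j_r=r^{-2}j(\cdot/r)$. Unless stated otherwise, $C$ may depend on the data, on $\|\rho\|_{L^\infty}$, on the exponents, and on a fixed time $T<\infty$.

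\section{Some properties of weak solutions}

We begin with two elementary facts. If $0\le\varrho\le M$ and $B$ is a ball, then $f_B=f-(f-f_B)$ and Poincar\'e's inequality give
\begin{equation}\label{mean}
|f_B|\,\|\sqrt\varrho\|_{L^2(B)}\le\|\sqrt\varrho f\|_{L^2(B)}+C_{B,M}\|\na f\|_{L^2(B)}.
\end{equation}
Taking $\varrho=\rho_0$ and $B$ large, we get
\begin{equation}\label{local}
\|f\|_{H^1(B_R)}\le C_R\|f\|_V\qquad(R>0).
\end{equation}
In particular, $V$ is a Hilbert space. Secondly, if $f\in H^1_\loc$ and $\na f\in L^2$, then
\begin{equation}\label{split}
\|f-j_r*f\|_2\le r\|\na f\|_2,\qquad \|\na(j_r*f)\|_q\le Cr^{\frac2q-1}\|\na f\|_2\quad(2\le q\le\infty).
\end{equation}

\begin{lem}\label{Lkey}
Let $(\rho,u)$ be a weak solution and $s,t\ge0$. For $g$ Lipschitz and $f\in H^1_\loc$ with $\na f\in L^2$, we have, as inequalities in $[0,\infty]$,
\begin{align}
\|\sqrt{\rho(t)}g\|_2&\le\|\sqrt{\rho(s)}g\|_2+E_0|t-s|\,\|\na g\|_\infty,\label{lip}\\
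\|\sqrt{\rho(t)}f\|_2&\le\|\sqrt{\rho(s)}f\|_2+C|t-s|^{1/2}\|\na f\|_2.\label{key}
\end{align}
Here $C$ depends only on upper bounds for $E_0$ and $\|\rho\|_{L^\infty}$.
\end{lem}

\begin{proof}
If $g$ has compact support, the continuity equation and \eqref{energy} show that $I(t)=\int\rho(t)|g|^2dx$ is absolutely continuous, with
\[
|I'|=\Big|\int\rho u\cdot\na|g|^2\,dx\Big|\le2E_0\|\na g\|_\infty I^{1/2}.
\]
This gives \eqref{lip}. For general $g$, apply it to $\min\{|g|,L(R-|x|)_+\}$ with $L>\|\na g\|_\infty$, then let $R\uparrow\infty$ and $L\downarrow\|\na g\|_\infty$.

Now take $g=j_r*f$. By \eqref{lip} and \eqref{split},
\[
\|\sqrt{\rho(t)}f\|_2\le\|\sqrt{\rho(s)}f\|_2+C\big(r+r^{-1}|t-s|\big)\|\na f\|_2.
\]
The choice $r=|t-s|^{1/2}$ gives \eqref{key}.
\end{proof}

Thus, for every weak solution,
\begin{equation}\label{equiv}
C^{-1}\|f\|_V\le\|\sqrt{\rho(t)}f\|_2+\|\na f\|_2\le C\|f\|_V\qquad(0\le t\le T),
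\end{equation}
and $u\in L^2(0,T;V_\sigma)$ by \eqref{energy}.

Hypotheses (H1) and (H2) enter only through the next lemma. Its first part corresponds to \cite[Lemma 2.4]{HSWZ}.

\begin{lem}\label{LV}
Assume {\rm(H1)} or {\rm(H2)}.
\begin{itemize}
\item[(i)] For every weak solution, $\|\sqrt{\rho(t)}f\|_p\le C\|f\|_V$ when $2\le p<\infty$ and $0\le t\le T$.
\item[(ii)] $C^\infty_{c,\sigma}(\R^2)$ is dense in $V_\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Under (H2), the bound $\|f(\cdot+z)-f\|_2\le|z|\|\na f\|_2$ gives
\[
c_0\|f\|_2^2\le\int_{|z|<R_0}\int\rho_0(x+z)|f(x)|^2\,dx\,dz\le2\pi R_0^2\big(\|\sqrt{\rho_0}f\|_2^2+C_0R_0^2\|\na f\|_2^2\big).
\]
So $V=H^1$, and both claims are classical.

Assume (H1). By \eqref{lip} with the weight $1+|x|$, we have $\int(1+|x|^2)\rho(t)\,dx\le C$. Put $g=j_1*f$. By \eqref{split} and the Sobolev and Morrey inequalities, the latter with $\frac2q=1-\frac2p$,
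\[
\|f-g\|_p\le C\|\na f\|_2,\qquad |g(x)-g(0)|\le C|x|^{2/p}\|\na f\|_2.
\]
Since $\rho^{p/2}\le C\rho$, it follows that
\begin{equation}\label{modc}
\|\sqrt{\rho(t)}(f-g(0))\|_p\le C\|\na f\|_2.
\end{equation}
Also $|g(0)|\le C\|f\|_V$ by \eqref{local}. This proves (i).

Let $W$ be the closure of $C^\infty_{c,\sigma}$ in $V$. It contains $H^1_\sigma$. It also contains every constant vector $c$. Indeed, if $\phi\in C^\infty_{c,\sigma}$ equals $c$ near $0$, then $\phi(\cdot/n)$ is bounded in $V$ and tends to $c$ locally, hence weakly in $V$. Finally, let $v\in V_\sigma$. By \eqref{modc} with $t=0$ and $p=2$, there are constants $c_r$ with
\[
\|j_r*v-c_r\|_V\le C\|j_r*\na v\|_2\to0\qquad(r\to\infty).
\]
Since $v-j_r*v\in H^1_\sigma$, we get $v=\lim_{r\to\infty}(v-j_r*v+c_r)\in W$.
\end{proof}

Finally we record Duhamel's formula. Let $v\in L^1(0,T;W^{1,\infty}_\loc)$ be divergence free, with $\na v\in L^1(0,T;L^\infty)$. Its flow $X_{t,s}$ is defined by $\pa_tX_{t,s}=v(t,X_{t,s})$ and $X_{s,s}=\mathrm{id}$. These maps preserve Lebesgue measure, and their Lipschitz constants are at most $\exp\int_0^T\|\na v\|_\infty\,dt$.

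\begin{lem}\label{LD}
Let $\varrho$ be a bounded solution of $\pa_t\varrho+\dive(\varrho u)=0$ with datum $\varrho_0$, taken weak-$*$ continuous in time, where $u\in L^1(0,T;L^2_\loc)$. For $t\le T$ and compactly supported $\varphi\in H^1$,
\[
\int\big(\varrho(t)-\varrho_0\circ X_{0,t}\big)\varphi\,dx=\int_0^t\!\!\int\varrho\,(u-v)\cdot\na(\varphi\circ X_{t,s})\,dx\,ds.
\]
In particular, $\varrho(t)=\varrho_0\circ X_{0,t}$ if $u=v$.
\end{lem}

\begin{proof}
By approximation we may take $\varphi$ smooth. Then $\psi(s)=\varphi\circ X_{t,s}$ has compact support, $\na\psi$ is bounded, and $\pa_s\psi=-v\cdot\na\psi$ is integrable. So $\psi$ can be used as a test function on $[0,t]$. This gives the formula, because $\int\varrho_0\psi(0)\,dx=\int(\varrho_0\circ X_{0,t})\varphi\,dx$.
\end{proof}

\section{Existence and regularity of the strong solution}

\subsection{Energy estimates}\label{S31}

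We use the following two known results.

\smallskip
(a) \emph{Smooth solutions} \cite{Da}. Suppose that $\rho_0\ge\eps>0$, $\rho_0-\eps\in C_c^\infty$, and $u_0\in H^k_\sigma$ for all $k$. Then \eqref{INS} has a global solution with $\rho-\eps,\,u,\,\na P\in C^\infty([0,\infty);H^k)$ for all $k$.

\smallskip
(b) \emph{The div--curl estimate} \cite{CLMS}. If $\na v,\na z,\na q\in L^2(\R^2)$, $\dive v=0$ and $q$ is bounded, then
\begin{equation}\label{clms}
\Big|\int q\tr(\na v\,\na z)\,dx\Big|\le C\|\na q\|_2\|\na v\|_2\|\na z\|_2.
\end{equation}
Indeed, $\tr(\na v\,\na z)=\sum_j\pa_jv\cdot\na z^j$ lies in the Hardy space, and $\|q\|_{BMO}\le C\|\na q\|_2$.

\smallskip
For a solution as in (a), $\rho-\eps$ remains compactly supported and
\[
-\Delta P=\dive\big((\rho-\eps)\dot u+\eps u\cdot\na u\big).
\]
The field in parentheses lies in $C^\infty([0,\infty);W^{k,4/3})$ for all $k$. We may therefore normalize $P$ to lie in $C^\infty([0,\infty);W^{k,4})$, which justifies the integrations by parts below.

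\begin{lem}\label{LE}
A solution as in {\rm(a)} satisfies \eqref{energy} with equality, and
\[
\sup_{t\ge0}\,(1+t)\|\na u\|_2^2+\int_0^\infty\big(\|(\sqrt\rho\dot u,\na^2u,\na P)\|_2^2+t\|\na\dot u\|_2^2\big)\,dt\le C.
\]
Here $C$ depends only on upper bounds for $\|\rho_0\|_\infty$, $E_0$ and $\|\na u_0\|_2$.
\end{lem}

\begin{proof}
We follow \cite{LSZ,HSWZ}. Set
\[
A=\na u,\qquad B=\na\dot u,\qquad a=\|A\|_2^2,\qquad b=\|\sqrt\rho\dot u\|_2^2,\qquad J=\int P\tr A^2\,dx.
\]
Testing the momentum equation with $u$ gives the energy equality, so $\int_0^\infty a\,dt\le C$. Since $\Delta u$ and $\na P$ are orthogonal,
\[
\|\na^2u\|_2^2+\|\na P\|_2^2=\|\rho\dot u\|_2^2\le Cb.
\]
Hence $|J|\le Ca\sqrt b\le\frac14b+Ca^2$ by \eqref{clms}.

We have $D_tA=B-A^2$. As $A$ is a traceless $2\times2$ matrix, $A^2=-(\det A)I$. Therefore
\begin{equation}\label{alg}
\tr B=\tr A^2,\qquad D_t|A|^2=2A:B,\qquad D_t\tr A^2=2\tr(AB).
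\end{equation}
Testing the momentum equation with $\dot u$ now gives $\frac12a'+b=J$. Thus $a'+b\le Ca^2$ and $(ta)'\le a+Ca\cdot ta$. Gr\"onwall's lemma yields
\begin{equation}\label{first}
\sup_{t\ge0}\,(1+t)a+\int_0^\infty b\,dt\le C.
\end{equation}

Next, $\rho\dot u=\dive S$ with $S=A-PI$, and $D_t\dive S=\dive(D_tS-SA^{\top})$. Hence
\[
\rho D_t\dot u=\dive\big(B-A^2-AA^\top-(D_tP)I+PA^\top\big).
\]
We test with $\dot u$. By \eqref{alg}, $\int D_tP\tr B\,dx=J'-2\int P\tr(AB)\,dx$. So $\Psi=\frac12b-J$ satisfies
\[
\Psi'+\|B\|_2^2=\int\big((A^2+AA^\top):B-3P\tr(AB)\big)\,dx\le C\sqrt{ab}\,\|B\|_2.
\]
Here we used \eqref{clms} and $\|A\|_4^2\le C\|A\|_2\|\na A\|_2$. Since $-Ca^2\le\Psi\le b+Ca^2$, it follows from \eqref{first} that
\[
(t\Psi)'+\tfrac12t\|B\|_2^2\le\Psi+Ctab\le C(a+b),\qquad t\Psi\ge-C.
\]
Integration in time finishes the proof.
\end{proof}

\subsection{The Lipschitz bound}

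The next inequality is from \cite{HSWZ}, as is the averaging argument in the second half of its proof.

\begin{lem}\label{LL}
Let $u,P,f,\varrho$ be smooth on $\R^2$, with $0\le\varrho\le M$, $\dive u=0$ and $\Delta u-\na P=\varrho f$. Then, for all $r>0$,
\[
\|\na u\|_\infty\le C_M\big(r^{-1}\|\na u\|_2+\|\sqrt\varrho f\|_2+r\|\na f\|_2\big).
\]
\end{lem}

\begin{proof}
By translation and scaling it suffices to bound $|\na u(0)|$ when $r=1$. Let $K$ be the fundamental solution $\frac1{8\pi}|x|^2\log|x|$ of $\Delta^2$, multiplied by a smooth cutoff that is supported in $B_1$ and equals $1$ near $0$. Then $\Delta^2K=\delta_0-k$ with $k\in C_c^\infty$, and $|\na^3K|\le C|x|^{-1}$. Since $\Delta^2u=(\Delta-\na\dive)(\varrho f)$,
\[
\na u=k*\na u+K*\na(\Delta-\na\dive)(\varrho f).
\]
Moving the three derivatives onto $K$, we obtain
\[
|\na u(0)|\le C\|\na u\|_2+C\int_{B_1}\frac{\varrho|f|}{|y|}\,dy.
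\]
Let $\mu=\|\sqrt\varrho\|_{L^2(B_1)}$. Splitting the integral at $|y|=\mu$ gives $\int_{B_1}\varrho|y|^{-1}dy\le(2\pi M+1)\mu$. Since $|y|^{-1}\in L^{4/3}(B_1)$, the Poincar\'e--Sobolev inequality and \eqref{mean} yield
\[
\int_{B_1}\frac{\varrho|f|}{|y|}\,dy\le C\|f-f_{B_1}\|_{L^4(B_1)}+C\mu|f_{B_1}|\le C\big(\|\sqrt\varrho f\|_2+\|\na f\|_2\big).\qedhere
\]
\end{proof}

For a solution as in (a), take $f=\dot u$ and $r=\sqrt t$. Lemma \ref{LE} gives
\begin{equation}\label{gamma}
\|\na u(t)\|_\infty\le C\big(t^{-1/2}+\gamma(t)\big),\qquad \gamma:=\|\sqrt\rho\dot u\|_2+\sqrt t\,\|\na\dot u\|_2,\qquad\int_0^\infty\gamma^2\,dt\le C.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Let $(\rho^\eps,u^\eps,P^\eps)$ be the solution given by (a) for
\[
\rho_0^\eps=\eps+j_\eps*(\rho_0\mathbf 1_{B_{1/\eps}}),\qquad u_0^\eps=j_\eps*u_0.
\]
As $\eps\to0$, we have $\rho_0^\eps\to\rho_0$ boundedly a.e., $u_0^\eps\to u_0$ in $H^1$, and $\|\sqrt{\rho_0^\eps}u_0^\eps\|_2\to E_0$. So Lemma \ref{LE} and \eqref{gamma} hold uniformly in $\eps$. In particular, $\na u^\eps$ is bounded in $L^{3/2}(0,T;L^\infty)$.

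The mass of $\rho_0^\eps$ on some fixed ball stays away from zero. Thus \eqref{local} and \eqref{equiv} also hold uniformly for small $\eps$. It follows that, for all $T$ and $R$,
\begin{align*}
u^\eps&\ \text{ is bounded in }\ L^\infty(0,T;H^1(B_R))\cap L^2(0,T;H^2(B_R)),\\
\sqrt t\,\dot u^\eps&\ \text{ is bounded in }\ L^2(0,T;H^1(B_R)).
\end{align*}
Hence $\sqrt t\,\pa_tu^\eps=\sqrt t\,(\dot u^\eps-u^\eps\cdot\na u^\eps)$ is bounded in $L^2((0,T)\times B_R)$. We use Rellich's theorem away from $t=0$, and the first bound near $t=0$. Along a subsequence,
\[
u^\eps\to u\ \text{ in }L^2_\loc([0,\infty)\times\R^2),\qquad \dot u^\eps\rightharpoonup\dot u\ \text{ in }L^2_\loc((0,\infty);H^1_\loc),\qquad \na P^\eps\rightharpoonup\na P\ \text{ in }L^2(\R^+;L^2).
\]
The limit inherits all the bounds that do not involve the density. In particular, $u$ has a flow $X$. We set $\rho(t)=\rho_0\circ X_{0,t}$. Then $0\le\rho\le C_0$, and $\rho\in C([0,T];L^p(B_R))$ because $X$ is continuous and measure preserving.

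For $\theta\in\{\frac12,1\}$, the function $(\rho^\eps)^\theta$ solves the continuity equation with velocity $u^\eps$. Any weak-$*$ limit solves it with velocity $u$ and datum $\rho_0^\theta$, so it equals $\rho^\theta$ by Lemma \ref{LD}. These two weak limits imply $\sqrt{\rho^\eps}\to\sqrt\rho$ in $L^2_\loc([0,\infty)\times\R^2)$. Consequently $\sqrt{\rho^\eps}u^\eps\to\sqrt\rho u$ in that space, and $\sqrt{\rho^\eps}\dot u^\eps\rightharpoonup\sqrt\rho\dot u$ in $L^2(\R^+;L^2)$.

We can now pass to the limit in \eqref{weak} and in the momentum equation. Lower semicontinuity gives the remaining bounds and \eqref{energy}. The latter extends to every $t>0$ by Fatou's lemma, since $u\in C((0,\infty);L^2_\loc)$. \qed

\subsection{Regularity of the interface}

For the strong solution, define $\gamma$ as in \eqref{gamma}. Then $\gamma\in L^2(\R^+)$, and \eqref{equiv} gives
\begin{equation}\label{dotV}
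\sqrt t\,\|\dot u(t)\|_V\le C\gamma(t)\qquad\text{for a.e. }t\le T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The field $\Delta u$ is the Leray projection of $\rho\dot u$. By the Calder\'on--Zygmund inequality and Lemma \ref{LV}(i), $\|\na^2u\|_m\le C\|\rho\dot u\|_m\le C\|\dot u\|_V$. Now use \eqref{dotV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The density satisfies (H1) if $\eta_2=0$, and (H2) otherwise. Let $p=2/(1-\alpha)$ and $m>p$. For some $\theta\in(0,1)$,
\[
\|\na^2u\|_p\le t^{-\theta/2}\cdot\|\na^2u\|_2^{1-\theta}\|\sqrt t\,\na^2u\|_m^\theta.
\]
The right side is a product of two functions in $L^2(0,T)$. By Morrey's inequality, $\na u\in L^1(0,T;C^{0,\alpha})$. Gr\"onwall's lemma, applied to $\pa_t\na X_{t,s}=(\na u\circ X_{t,s})\na X_{t,s}$, shows that each $X_{t,s}$ is a $C^{1,\alpha}$ diffeomorphism. Since $\rho(t)=\rho_0\circ X_{0,t}$ and $D(t)=X_{t,0}(D)$, the result follows.
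\end{proof}

\section{Weak-strong uniqueness}

In this section we assume (H1) or (H2) and fix $T<\infty$. Let $(\bar\rho,\bar u)$ be the strong solution, with flow $X$ and with $\gamma$ as in \eqref{dotV}. Let $(\rho,u)$ be any weak solution with the same data, and put $w=u-\bar u$. By \eqref{equiv},
\[
\bar u\in L^\infty(0,T+1;V_\sigma),\qquad u,w\in L^2(0,T;V_\sigma),\qquad\sqrt\rho w\in L^\infty(0,T;L^2).
\]
Constants may now depend on both solutions.

\subsection{A trilinear estimate}

\begin{lem}\label{LT}
For $t\le T$ and vector fields $f\in V$, $g\in V_\sigma$,
\[
\Big|\int(\rho-\bar\rho)(t)\,f\cdot g\,dx\Big|\le C\|f\|_V\|g\|_V\int_0^t\|w(s)\|_V\,ds.
\]
\end{lem}

\begin{proof}
The left side is continuous in $g\in V$. By Lemma \ref{LV}(ii) we may take $g\in C^\infty_{c,\sigma}$. For $s\le t$, put $F=f\circ X_{t,s}$ and $G=g\circ X_{t,s}$. The map $X_{t,s}$ is Lipschitz and measure preserving, and $\bar\rho(s)=\bar\rho(t)\circ X_{t,s}$. Therefore
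\[
\|\sqrt{\bar\rho(s)}F\|_2=\|\sqrt{\bar\rho(t)}f\|_2,\qquad\|\na F\|_2\le C\|\na f\|_2.
\]
By \eqref{equiv} for $\bar\rho$, we get $\|F\|_V\le C\|f\|_V$. Likewise $\|G\|_V\le C\|g\|_V$. Lemma \ref{LD}, with $v=\bar u$ and $\varphi=f\cdot g$, gives
\begin{align*}
\Big|\int(\rho-\bar\rho)(t)\,f\cdot g\,dx\Big|&=\Big|\int_0^t\!\!\int\rho w\cdot\na(F\cdot G)\,dx\,ds\Big|\\
&\le\int_0^t\|\sqrt\rho w\|_4\big(\|\sqrt\rho F\|_4\|\na G\|_2+\|\sqrt\rho G\|_4\|\na F\|_2\big)\,ds.
\end{align*}
It remains to apply Lemma \ref{LV}(i) with $p=4$.
\end{proof}

\subsection{The relative energy inequality}

The next inequality is the one used in \cite{CSV,SV,Vi}. We prove it for an arbitrary weak solution, keeping in mind that neither velocity need decay at infinity.

\begin{lem}\label{LR}
For a.e. $t\in(0,T)$,
\[
\frac12\|\sqrt\rho w(t)\|_2^2+\int_0^t\|\na w\|_2^2\,ds\le-\int_0^t\!\!\int\big(\rho\,(w\cdot\na\bar u)+(\rho-\bar\rho)\dot{\bar u}\big)\cdot w\,dx\,ds.
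\]
\end{lem}

\begin{proof}
Let $\phi$ be smooth, divergence free and compactly supported in $x$. Start from \eqref{energy}, subtract the momentum equation tested with $\phi$, and add the continuity equation tested with $\frac12|\phi|^2$. For a.e. $t$ this gives
\begin{multline}\label{R}
\frac12\|\sqrt\rho(u-\phi)(t)\|_2^2+\int_0^t\!\!\int\big(\na u:\na(u-\phi)+\rho(\pa_t\phi+u\cdot\na\phi)\cdot(u-\phi)\big)\,dx\,ds\\
\le\frac12\|\sqrt{\rho_0}(u_0-\phi(0))\|_2^2.
\end{multline}
By Lemma \ref{LV}(i),
\begin{equation}\label{conv}
\int\rho|f||\na g||h|\,dx\le C\|f\|_V\|g\|_V\|h\|_V.
\end{equation}
So each term of \eqref{R} is continuous in $\phi\in H^1(0,T;V_\sigma)$. By Lemma \ref{LV}(ii), \eqref{R} holds for all such $\phi$.

First apply \eqref{R} to the solution $(\bar\rho,\bar u)$, with $\phi\equiv u_0$. The integral is $O(t)$, so $\|\sqrt{\bar\rho(t)}(\bar u(t)-u_0)\|_2\le C\sqrt t$. By \eqref{key},
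\begin{equation}\label{trace}
\|\sqrt{\rho_0}(\bar u(t)-u_0)\|_2\le C\sqrt t\qquad\text{for a.e. }t\in(0,T).
\end{equation}

Now apply \eqref{R} to $(\rho,u)$, with $\phi_h(t)=\frac1h\int_t^{t+h}\bar u\,ds$, and let $h\to0$ along a sequence. The right side tends to zero by \eqref{trace}. Moreover, $\phi_h(t)\to\bar u(t)$ in $V$, boundedly and for a.e. $t$. Together with \eqref{conv} and dominated convergence, this handles every term except the one containing $\pa_t\phi_h$.

For that term, let $t\le s\le T+1$. We use \eqref{key} for $\rho$ between times $t$ and $0$, and then for $\bar\rho$ between times $0$ and $s$. This gives $\|\sqrt{\rho(t)}\,\dot{\bar u}(s)\|_2\le C\gamma(s)$. Since $\pa_t\bar u=\dot{\bar u}-\bar u\cdot\na\bar u$, Lemma \ref{LV}(i) yields
\[
\|\sqrt{\rho(t)}\,\pa_t\bar u(s)\|_2\le C\big(\gamma(s)+\|\na\bar u(s)\|_4\big).
\]
The right side is in $L^2(0,T+1)$. Averaging over $s\in(t,t+h)$, we see that $\sqrt\rho\,\pa_t\phi_h$ is bounded in $L^2((0,T)\times\R^2)$. It converges locally to $\sqrt\rho\,\pa_t\bar u$, hence weakly in this space. Its partner $\sqrt\rho(u-\phi_h)$ converges strongly there.

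As $\pa_t\bar u+u\cdot\na\bar u=\dot{\bar u}+w\cdot\na\bar u$, the limit of \eqref{R} is
\[
\frac12\|\sqrt\rho w(t)\|_2^2+\int_0^t\!\!\int\big(\na u:\na w+\rho(\dot{\bar u}+w\cdot\na\bar u)\cdot w\big)\,dx\,ds\le0.
\]
Finally, by Lemma \ref{LV}(ii), the momentum equation for $\bar u$ can be tested with $w(s)\in V_\sigma$ for a.e. $s$. It gives $\int\na\bar u:\na w\,dx=-\int\bar\rho\,\dot{\bar u}\cdot w\,dx$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Consider the bounded nondecreasing function
\[
Z(t)=\esssup_{0<s<t}\|\sqrt\rho w(s)\|_2^2+\int_0^t\|\na w\|_2^2\,ds\qquad(0<t\le T).
\]
By \eqref{equiv}, $\int_0^t\|w\|_V^2\,ds\le CZ(t)$. Lemma \ref{LT}, the Cauchy--Schwarz inequality and \eqref{dotV} give, at a.e. time $s$,
\[
\Big|\int(\rho-\bar\rho)\dot{\bar u}\cdot w\,dx\Big|\le C\|\dot{\bar u}(s)\|_V\|w(s)\|_V\sqrt{sZ(s)}\le C\gamma(s)\sqrt{Z(s)}\,\|w(s)\|_V.
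\]
Inserting this in Lemma \ref{LR}, we find
\[
Z(t)\le C\int_0^t\|\na\bar u\|_\infty Z\,ds+C\Big(\int_0^t\gamma^2Z\,ds\Big)^{1/2}Z(t)^{1/2}.
\]
By Young's inequality,
\[
Z(t)\le C\int_0^t\big(\|\na\bar u\|_\infty+\gamma^2\big)Z\,ds.
\]
The coefficient is integrable on $(0,T)$, so $Z\equiv0$ by Gr\"onwall's lemma. Hence $\|w\|_V=0$ at a.e. time, and $u=\bar u$ by \eqref{local}. Lemma \ref{LD} then gives $\rho=\bar\rho$. Since $T$ was arbitrary, the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c and A. Violini, \emph{Relative energy method for weak-strong uniqueness of the inhomogeneous Navier--Stokes equations}, arXiv:2404.12858.

\bibitem{Da} R. Danchin, \emph{Local and global well-posedness results for flows of inhomogeneous viscous fluids}, Adv. Differential Equations 9 (2004), 353--386.

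\bibitem{DM} R. Danchin and P. B. Mucha, \emph{The incompressible Navier--Stokes equations in vacuum}, Comm. Pure Appl. Math. 72 (2019), 1351--1385.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, \emph{On the density patch problem for the 2-D inhomogeneous Navier--Stokes equations}, arXiv:2406.07984.

\bibitem{HSWZ2} T. Hao, F. Shao, D. Wei and Z. Zhang, \emph{Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density}, arXiv:2406.19907.

\bibitem{LZ} X. Liao and P. Zhang, \emph{Global regularities of two-dimensional density patch for inhomogeneous incompressible viscous flow with general density}, arXiv:1604.07922.

\bibitem{PL} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{LSZ} B. L\"u, X. Shi and X. Zhong, \emph{Global existence and large time asymptotic behavior of strong solutions to the Cauchy problem of 2D density-dependent Navier--Stokes equations with vacuum}, Nonlinearity 31 (2018), 2617--2632.

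\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density}, Comm. Partial Differential Equations 38 (2013), 1208--1234.

\bibitem{PT} C. Prange and J. Tan, \emph{Free boundary regularity of vacuum states for incompressible viscous flows in unbounded domains}, arXiv:2310.09288.

\bibitem{Si} J. Simon, \emph{Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure}, SIAM J. Math. Anal. 21 (1990), 1093--1117.

\bibitem{Sk} S. \v Skondri\'c, \emph{Inhomogeneous 2D Navier--Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions}, arXiv:2504.16638.

\bibitem{SV} S. \v Skondri\'c and A. Violini, \emph{On Lions' density patch problem at a critical level of regularity}, arXiv:2604.16017.

\bibitem{Vi} A. Violini, \emph{$L^2(\R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem}, arXiv:2607.10676.

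\end{thebibliography}

\end{document}
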